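\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\quot}{Quot}
\newcommand{\ra}{\rightarrow}\newcommand{\onto}{\twoheadrightarrow}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cI{\mathcal I}\def\cJ{\mathcal J}
\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}

\title[Hesselink and Harder--Narasimhan strata]{Optimal bounds for the agreement of Hesselink and Harder--Narasimhan strata}
\author{Claude}
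\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Harder--Narasimhan stratum for coherent sheaves on a projective scheme is equal to a Hesselink stratum of the $n$th Quot scheme once $n$ exceeds an explicit number depending only on the Harder--Narasimhan type. For pure sheaves of dimension $d$ with a fixed Hilbert polynomial and maximal slope at most $\mu$, this number is $O(\mu^{2^{d-1}})$. We show that this order is optimal for every projective scheme and every Hilbert polynomial, unless all the pure sheaves in question are stable. For $d\leq 3$, it is optimal for each individual pure type.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\cO_X(1))$ be a projective scheme with a very ample line bundle and let $P$ be a polynomial of degree $d\geq 1$. Simpson \cite{simpson} obtains the moduli space of semistable sheaves with Hilbert polynomial $P$ by applying geometric invariant theory (GIT) to the action of $\SL(V_n)$ on a closed subscheme of
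\[ \quot_n:=\quot(V_n\otimes\cO_X(-n),P),\qquad \dim V_n=P(n).\]
An unstable sheaf then has two invariants: its Harder--Narasimhan (HN) type, and the Hesselink stratum \cite{hesselink,kirwan} of $\quot_n$ in which it lies. In this article, we show that the corresponding strata are equal for large $n$ and we determine how large $n$ has to be.

\subsection{The asymptotic comparison}

For a HN type $\tau=(P_1,\dots,P_s)$, let $Q_{n,\tau}\subset\quot_n$ be the HN stratum and let $S^n_\tau$ be the Hesselink stratum with the matching index. Hoskins and Kirwan \cite{hoskinskirwan} prove that $Q_{n,\tau}\subset S^n_\tau$ for pure $\tau$ and $n\gg0$. G\'omez, Sols and Zamora \cite{gsz} show that the Kempf filtration of a torsion free sheaf on a smooth variety is its HN filtration for $n\gg0$. Hoskins extends the inclusion to all types (\cite{hoskins} Theorem 5.19). Her main theorem (\cite{hoskins} Corollary 5.29) says that a limit over $n$ of the Hesselink stratifications is the HN stratification of the stack $\cC oh_P(X)$ of coherent sheaves. The limit is taken because the strata $S^n_\tau$ are not shown to stabilise, and no bound on $n$ is given.

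\subsection{Comparison results}

Our first result is that no limit is needed. In Definition \ref{def N} we give an explicit number $N(\tau)$, which does not depend on $X$, and in Theorem \ref{thm equal} we prove that
\[ S^n_\tau=Q_{n,\tau}\qquad\text{for all } n\geq N(\tau).\]
This is an equality of schemes, it holds for pure and non-pure types, and the left hand side is the whole Hesselink stratum in the whole Quot scheme. The choice of linearisation is also made effective (Lemma \ref{lem m}).

Let $n(\tau)$ be the true threshold, that is, the least integer from which on all sheaves of type $\tau$ are $n$-regular and the two strata are equal. For a pure type, let $\mu(\tau)$ be its maximal slope. Our main result, Theorem \ref{thm optimal}, is that
\[ \max\{n(\tau):\tau\text{ pure},\ \mu(\tau)\leq\mu\}\ \asymp\ \mu^{2^{d-1}}\qquad\text{as }\mu\ra\infty\]
for every $X$ and $P$, apart from the trivial case where all pure sheaves with Hilbert polynomial $P$ are stable. Irregular sheaves are not the only obstruction. On a variety of dimension at least two and in rank at least two, the same order is forced by pairs of $n$-regular sheaves which have the same HN type and lie in different Hesselink strata (Theorem \ref{thm regular}). Moreover, if $d\leq3$, then $n(\tau)\asymp\mu(\tau)^{2^{d-1}}$ for each individual pure type (Theorem \ref{thm individual}). For $d\geq4$, we prove this last statement only for types on $\PP^d$ with factors of rank one.

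We also show that the two stratifications agree on all $\rho$-regular sheaves, pure or not, once $n$ exceeds a polynomial in $\rho$ (Theorem \ref{thm upper}). The degree of our polynomial is optimal for $d\leq2$; we do not determine the optimal degree for $d\geq3$.

\subsection{Methods}

The upper bounds come from an effective version of the Le Potier--Simpson estimates (cf.\ \cite{huybrechts} Theorem 4.4.1). It also lets us dispense with the purity conditions imposed in \cite{simpson} and \cite{ack}. The proof refines the induction on hyperplane sections of Mumford \cite{mumford} and Kleiman \cite{kleiman}. We keep track of the difference between a Hilbert function and a fixed polynomial, so that each step only squares the bound, as in Gotzmann's theorem \cite{gotzmann}. For sheaves on surfaces, effective regularity bounds with applications to moduli are due to Langer \cite{langer}. The sheaves in our lower bounds are modelled on lexicographic ideals and on Hartshorne's description of Hilbert polynomials \cite{hartshorne}.

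\subsection*{Notation and conventions}

The ground field is algebraically closed of characteristic zero, all sheaves are coherent, and $X$ is embedded in a projective space by $\cO_X(1)$. Polynomials are ordered by their values at large arguments. We write $f\asymp g$ if $f/g$ eventually lies between two positive constants. Implied constants depend only on $P$, except in \S\ref{sec lower}, where they may also depend on $X$. We use the basic properties of Castelnuovo--Mumford regularity (\cite{mumford} Lecture 14) without comment.

\section{Stratifications of the Quot scheme}

\subsection{Preliminaries on polynomials}

Let $\nabla Q(t):=Q(t)-Q(t-1)$ and $[t]_j:=\binom{t+j-1}{j}$. Then $\nabla[t]_j=[t]_{j-1}$, and $|[t]_j|\leq|t|^j$ for $t\in\ZZ$. A polynomial $Q$ of degree $e$ can be written as
\[ Q=\sum_{k=0}^e\chi_k(Q)\,[t]_{e-k}\qquad\text{where}\quad\chi_k(Q):=(\nabla^{e-k}Q)(0),\]
and these coefficients are integers if $Q$ is integer valued. The multiplicity, the slope (if $e\geq1$) and the size of $Q$ are
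\[ r(Q):=\chi_0(Q),\qquad\mu(Q):=\frac{\chi_1(Q)}{r(Q)},\qquad\|Q\|:=\max_{0\leq k\leq e}|\chi_k(Q)|^{2^{e-k}}.\]
The multiplicity and slope of a sheaf $\cE$ are those of its Hilbert polynomial $P(\cE)$.

\begin{lemma}\label{lem sign}
Let $D=\sum_{i=0}^jc_i[t]_i$, where $c_j>0$ and $|c_i|\leq Kc_j$ for $i<j$. Then $D(t)>0$ for all positive integers $t>j^2K$.
\end{lemma}
\begin{proof}
For $t\geq1$ and $i<j$, we have $[t]_i\leq[t]_{j-1}\leq j[t]_j/t$.
\end{proof}

\subsection{The HN strata}

A sheaf $\cE$ is semistable if it is pure and $P(\cF)/r(\cF)\leq P(\cE)/r(\cE)$ for all $0\neq\cF\subset\cE$. Every sheaf has a unique HN filtration $0=\cE^{(0)}\subset\cdots\subset\cE^{(s)}=\cE$ (see \cite{rudakov} and \cite{hoskins} Proposition 5.13). Its factors are semistable of non-decreasing dimension, and among factors of the same dimension the reduced Hilbert polynomials strictly decrease. By a HN type, we mean the tuple $\tau=(P_1,\dots,P_s)$ of Hilbert polynomials of the HN factors of some sheaf on $X$ with Hilbert polynomial $P$. It is pure if all $P_i$ have degree $d$, and then we let $\mu(\tau):=\mu(P_1)$.

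The stratum $Q_{n,\tau}$ consists of the quotients $q:V_n\otimes\cO_X(-n)\onto\cE$ such that $\cE$ has type $\tau$, the map $V_n\ra H^0(\cE(n))$ is bijective and $\cE(n)$ has no higher cohomology. Following Nitsure \cite{nitsure}, a $T$-point of $Q_{n,\tau}$ is a family of such quotients over $T$ with a relative HN filtration, that is, a filtration with $T$-flat factors which induces the HN filtration on each fibre. The stratum $\cC oh^\tau_P(X)$ of the stack is defined in the same way.

\subsection{The Hesselink strata}

Fix $n\geq1$ with $P(n)>0$. For a quotient $q:W\otimes\cO_X(-n)\onto\cE$ and a subspace $W'\subset W$, let $\cE_{W'}$ be the image of $W'\otimes\cO_X(-n)$.

\begin{defn}\label{def ss}
The quotient $q$ is semistable if $\dim W\cdot P(\cE_{W'})\geq\dim W'\cdot P(\cE)$ for all $W'\subset W$.
\end{defn}

Let $L_{n,m}$ be the linearisation on $\quot_n$ with fibres $\det H^0(\cE(m))$. Let $\cP_n$ be the set of Hilbert polynomials of the sheaves $\cE_{W'}/\cE_{W''}$, for $q\in\quot_n$ and $W''\subset W'\subset V_n$. We say that $m$ is \emph{large for $n$} if $L_{n,m}$ defines Grothendieck's embedding of $\quot_n$ and, for $Q,Q'\in\cP_n$ and integers $0\leq l,l'\leq P(n)$, the polynomial $lQ-l'Q'$ has the same sign as its value at $m$.

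\begin{lemma}\label{lem m}
There is a constant $C$, depending only on $P$, such that every $m\geq Cn^{2^{d-1}+d}$ is large for $n$.
\end{lemma}
\begin{proof}
We use Gotzmann's theorem in the following form (\cite{dellaca} Propositions 3.1 and 4.1): a quotient of a trivial bundle on projective space has Hilbert polynomial $\sum_{i=1}^g\binom{t+a_i-i+1}{a_i}$ for some $a_1\geq\cdots\geq a_g\geq0$, and the kernel is $g$-regular.

For $Q\in\cP_n$, this applies to $Q(t+n)$ and to $(P-Q)(t+n)$. Let $g_k$ and $g'_k$ be the numbers of indices with $a_i\geq d-k$ for these two polynomials. Then
\[ (\nabla^{d-k}Q)(n)=g_k+O\Big(\sum_{l<k}g_l^{\,k-l+1}\Big),\]
and similarly for $P-Q$. The two left hand sides have sum $O(n^k)$, and $g_0+g_0'=r(P)$. Since $k-l+1\leq2^{k-l}$, induction gives $g_k+g_k'=O(n^{2^{k-1}})$ for $k\geq1$. Hence the regularity of the kernels and the coefficients of $Q(t+n)$ in the basis $[t]_j$ are $O(n^{2^{d-1}})$. As $P(n)=O(n^d)$, Lemma \ref{lem sign} completes the proof.
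\end{proof}

From now on, $m$ is large for $n$. The Hesselink stratification is taken with respect to $L_{n,m}$ and the standard norm on one-parameter subgroups of $\SL(V_n)$.

\begin{prop}[\cite{hoskins} Proposition 5.6 and Corollary 5.7]\label{prop strata}
For each $q\in\quot_n$, there is a unique flag $0=W^{(0)}\subsetneq\cdots\subsetneq W^{(s)}=V_n$ such that, with $W^i:=W^{(i)}/W^{(i-1)}$ and $\cE^i:=\cE_{W^{(i)}}/\cE_{W^{(i-1)}}$,
\begin{enumerate}
\item the induced quotients $W^i\otimes\cO_X(-n)\onto\cE^i$ are semistable, and
\item $P(\cE^1)/\dim W^1<\cdots<P(\cE^s)/\dim W^s$.
\end{enumerate}
The Hesselink strata are the loci on which the tuple $(\dim W^i,P(\cE^i))_i$ is constant.
\end{prop}

In \cite{hoskins} the polynomials are evaluated at $m$, and (1) is stated as GIT semistability, which is the inequality of Definition \ref{def ss} evaluated at $m$ (\cite{huybrechts} Lemma 4.4.5). The two versions are equivalent because $m$ is large for $n$. In particular, the strata do not depend on $m$.

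A Hesselink stratum has its usual scheme structure $\SL(V_n)\times_{P(\lambda)}Y$, where $Y$ is open in the attracting scheme of an adapted one-parameter subgroup $\lambda$ and $P(\lambda)$ is the associated parabolic subgroup. By the Rees construction (cf.\ \cite{huybrechts} Lemma 4.4.3), the attracting scheme parametrises the families for which the flag of $\lambda$ generates a filtration with flat factors. Thus a $T$-point of the stratum is a family of quotients with a flag of subbundles $W^{(i)}\subset V_n\otimes\cO_T$, such that the $\cE^i$ are $T$-flat and the fibres are as in Proposition \ref{prop strata}.

\begin{defn}
For a HN type $\tau=(P_1,\dots,P_s)$, let $S^n_\tau$ be the Hesselink stratum with tuple $(P_i(n),P_i)_i$, or the empty scheme if this tuple does not occur.
\end{defn}

When it is non-empty, this is the stratum $S_{\beta_{n,m}(\tau)}$ of \cite{hoskins}.

\section{Sections of semistable sheaves}

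In this section, we prove an effective form of the Le Potier--Simpson estimates. If $\cG$ is pure of dimension $e\geq1$, we choose a finite linear projection $\pi$ from its support to $\PP^e$. Then $\pi_*\cG$ is torsion free of rank $r(\cG)$ and its twists have the same cohomology as those of $\cG$. The first lemma is a version of a standard argument (cf.\ \cite{simpson} \S1).

\begin{lemma}\label{lem GM}
Let $\cG$ be semistable of dimension $e\geq1$ and let $a\geq\mu(\cG)+r(\cG)-1$ be an integer. Then the restriction of $\pi_*\cG(-a)$ to a general line has no non-zero sections.
\end{lemma}
\begin{proof}
The sheaf $\cF:=\pi_*\cG$ has degree over rank equal to $\nu:=\mu(\cG)-1$. Let the factors of its slope HN filtration $\cF^{(i)}$ have ranks $r_i$ and slopes $\nu_1>\cdots>\nu_l$, in this normalisation. The homogeneous coordinates of $X$ act by maps $\cF(-1)\ra\cF$. If $\nu_i-\nu_{i+1}>1$, then the induced maps $\cF^{(i)}(-1)\ra\cF/\cF^{(i)}$ vanish, so $\cF^{(i)}$ comes from a destabilising subsheaf of $\cG$. Therefore all these gaps are at most one, and $\nu_i\leq\nu+l-1$.

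By the Grauert--M\"ulich theorem (\cite{huybrechts} Theorem 3.1.2), the $i$th factor splits on a general line into line bundles whose consecutive degrees differ by at most one. These degrees are at most $\nu_i+r_i-1\leq\nu+r(\cG)-1<a$.
\end{proof}

In part (2) of the next lemma, it is essential that no lower bound on $P(\cF)$ is assumed.

\begin{lemma}\label{lem key}
Let $\cF$ be a non-zero torsion free sheaf on $\PP^e$, with $e\geq1$, whose restriction to a general line has no non-zero sections. Let $Q\in\QQ[t]$ have the same leading term as $P(\cF)$ and let $r$ be a positive integer such that $rQ$ is integer valued. Define
\[ B_0:=0,\qquad B_k:=B_{k-1}^2+\lceil|\chi_k(Q)|\rceil\quad\text{for }1\leq k\leq e.\]
\begin{enumerate}
\item If $P(\cF)=Q$, then $\cF$ is $(B_e+1)$-regular and $\chi_k(Q)\leq B_{k-1}^2$ for $1\leq k\leq e$.
\item If $P(\cF)<Q$, then $h^0(\cF(t))<Q(t)$ for all integers $t>(1+(e-1)^2r)B_e$.
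\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cF_k$ be the restriction of $\cF$ to the member $\PP^k$ of a general flag, so that there are exact sequences $0\ra\cF_k(-1)\ra\cF_k\ra\cF_{k-1}\ra0$. By induction, $H^0(\cF_k(t))=0$ for $k\geq1$ and $t\leq0$. Let $Q_k:=\nabla^{e-k}Q$ and $f_k(t):=h^0(\cF_k(t))-Q_k(t)$. Then $f_0=0$ and the exact sequences give
\begin{equation}\label{eq sum}
f_k(t)\leq-\chi_k(Q)+\sum_{v=1}^tf_{k-1}(v)\qquad\text{for }k\geq1,\ t\geq0.
\end{equation}
We claim that if $P(\cF_k)=Q_k-c$ for a constant $c\geq0$, then
\begin{equation}\label{eq claim}
f_k(t)\leq\max(-c,B_k-t)\qquad\text{for }t\geq0,
\end{equation}
and that $\cF_k$ is $(B_k+1)$-regular if $c=0$.

This is clear for $k=0$. For $k\geq1$, we have $P(\cF_{k-1})=Q_{k-1}$, so the inductive hypothesis applies to $\cF_{k-1}$ with constant zero. Write $B:=B_{k-1}$. By (\ref{eq sum}),
\begin{equation}\label{eq excess}
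f_k(t)\leq-\chi_k(Q)+\tfrac12B(B-1)\leq B_k-B\qquad\text{for }t\geq0,
\end{equation}
which proves (\ref{eq claim}) for $t\leq B$. Since $\cF_{k-1}$ is $(B+1)$-regular, we have $H^i(\cF_k(t))=0$ for $i\geq2$ and $t\geq B+1-i$. In particular, $f_k(t)=h^1(\cF_k(t))-c$ for $t\geq B$.

For $t>B$, the map $H^1(\cF_k(t-1))\ra H^1(\cF_k(t))$ is surjective. If it is bijective, then $H^0(\cF_k(t))\ra H^0(\cF_{k-1}(t))$ is surjective. By the regularity of $\cF_{k-1}$, the same then holds in all higher degrees, so $h^1$ is constant from $t-1$ onwards and hence zero. Thus $h^1(\cF_k(t))$ strictly decreases from $t=B$ until it vanishes. Together with (\ref{eq excess}) at $t=B$, this proves (\ref{eq claim}). If $c=0$, it also gives $H^1(\cF_k(B_k))=0$, and the claim follows.

Part (1) follows from the claim and from (\ref{eq excess}) for large $t$.

For (2), let $k\geq1$ be minimal with $P(\cF_k)\neq Q_k$. Then $P(\cF_k)=Q_k-c$ with $c\geq1/r$. If $k=e$, we conclude by (\ref{eq claim}). Otherwise, (\ref{eq claim}) gives $f_k(t)+1/r\leq\max(0,B_k+1-t)$, and so by (\ref{eq sum})
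\[ f_{k+1}(t)\leq|\chi_{k+1}(Q)|+\tfrac12B_k(B_k+1)-t/r\leq B_{k+1}-t/r.\]
Repeated use of (\ref{eq sum}) now yields
\[ f_e(t)\leq\sum_{l=k+1}^eB_l\,[t]_{e-l}-\frac1r[t]_{e-k}.\]
As $B_l\leq B_e$, this is negative for $t>(e-1)^2rB_e$ by Lemma \ref{lem sign}.
\end{proof}

For an integer valued polynomial $Q$ of degree $e\geq1$ with $r(Q)>0$, we let
\[ N(Q):=7^{2^{e-1}}\big(1+(e-1)^2r(Q)\big)\|Q\|.\]

\begin{prop}\label{prop LPS}
Let $Q$ be as above and let $n\geq N(Q)$. Let $\cG$ be a semistable sheaf of dimension $e$ with $r(\cG)\leq r(Q)$.
\begin{enumerate}
\item If $P(\cG)/r(\cG)=Q/r(Q)$, then $\cG$ is $n$-regular.
\item If $P(\cG)/r(\cG)<Q/r(Q)$, then $h^0(\cG(n))/r(\cG)<Q(n)/r(Q)$.
\item If $P(\cG)=Q$, then $\chi_k(Q)\leq7^{2^{k-1}}\max_{l<k}|\chi_l(Q)|^{2^{k-l}}$ for $2\leq k\leq e$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $r:=r(Q)$, $a:=\lceil\mu(Q)\rceil+r-1$ and $\widetilde Q(t):=Q(t-a)$. Define $h\geq1$ by $h^{2^{e-1}}=\|Q\|$, so that $|\chi_l(Q)|\leq h^{2^{l-1}}$ for $0\leq l\leq e$. Then $a\geq-h$ and $r|a|\leq|\chi_1(Q)|+r^2\leq2h$. In the expansion
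\begin{equation}\label{eq shift}
\chi_k(\widetilde Q)=\sum_{j=0}^k\chi_{k-j}(Q)\,[-a]_j\qquad(k\geq1),
\end{equation}
the $j$th term has absolute value at most $2^jh^{2^{k-1}}$. For $j<k$, this follows from $2^{k-j-1}+j\leq2^{k-1}$, and for $j=k$ from $r|a|^k\leq(2h)^k$. Hence $|\chi_k(\widetilde Q)|\leq(2^{k+1}-1)h^{2^{k-1}}\leq(3h)^{2^{k-1}}$.

In all three cases $\mu(\cG)\leq\mu(Q)$. By Lemma \ref{lem GM}, we may apply Lemma \ref{lem key} to the sheaf $\pi_*\cG(-a)$ and the polynomial $r(\cG)\widetilde Q/r$. By induction on $k$, the resulting integers satisfy
\[ B_k\leq(2^{2^{k-1}}-1)(3h)^{2^{k-1}}<(6h)^{2^{k-1}}.\]
Therefore $n+a\geq N(Q)-h>(1+(e-1)^2r)B_e$, and (1) and (2) follow.

For (3), we instead define $h$ by $h^{2^{k-1}}=\max_{l<k}|\chi_l(Q)|^{2^{k-l}}$. The bound on $B_{k-1}$ still holds, so $\chi_k(\widetilde Q)\leq(6h)^{2^{k-1}}$ by Lemma \ref{lem key}(1). The terms of (\ref{eq shift}) with $j\geq1$ still have total absolute value at most $(3h)^{2^{k-1}}$. Hence $\chi_k(Q)\leq(7h)^{2^{k-1}}$.
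\end{proof}

\section{The HN strata are Hesselink strata}

We first identify the semistable points of a Quot scheme. For a positive constant $Q$, we let $N(Q):=1$.

\begin{prop}\label{prop ss}
Let $Q$ be the Hilbert polynomial of a non-zero semistable sheaf and let $n\geq N(Q)$. A quotient $q:W\otimes\cO_X(-n)\onto\cE$ with $\dim W=Q(n)$ and $P(\cE)=Q$ is semistable if and only if $\cE$ is semistable and $W\ra H^0(\cE(n))$ is bijective. In this case, $\cE$ is $n$-regular.
\end{prop}
\begin{proof}
Let $e:=\deg Q$ and $r:=r(Q)$. By Proposition \ref{prop LPS}(1), semistable sheaves with Hilbert polynomial $Q$ are $n$-regular; in particular $Q(n)>0$. If $q$ is semistable, then $W\ra H^0(\cE(n))$ is injective, since its kernel generates the zero sheaf. For $e=0$, the proposition follows at once, as $h^0(\cE_{W'}(n))=P(\cE_{W'})$. We now assume $e\geq1$.

Suppose that $q$ is semistable and $\cE$ is not. The last HN factor $\cG=\cE/\cK$ has dimension $e$, and $P(\cG)/r(\cG)<Q/r$ whether or not $\cE$ is pure. By Proposition \ref{prop LPS}(2), the subspace $W':=W\cap H^0(\cK(n))$ satisfies
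\[ \dim W'\geq Q(n)-h^0(\cG(n))>\frac{r-r(\cG)}{r}\,Q(n).\]
As $\cE_{W'}\subset\cK$, the coefficient of $[t]_e$ in $P(\cE_{W'})$ is at most $r-r(\cG)$. This contradicts the semistability of $q$. Hence $\cE$ is semistable and $n$-regular, and $W\ra H^0(\cE(n))$ is bijective by a dimension count.

Conversely, let $\cE$ be semistable, $W=H^0(\cE(n))$ and $0\neq W'\subset W$. The HN factors of $\cE':=\cE_{W'}$ have dimension $e$ and reduced Hilbert polynomial at most $Q/r$. Applying Proposition \ref{prop LPS} to each of them gives
\[ \dim W'\leq h^0(\cE'(n))\leq r(\cE')Q(n)/r.\]
If the outer terms differ, then the inequality of Definition \ref{def ss} holds by comparing leading coefficients. If they are equal, then every HN factor has reduced Hilbert polynomial $Q/r$. Thus $P(\cE')=r(\cE')Q/r$ and the inequality is an equality.
\end{proof}

\begin{defn}\label{def N}
Let $\tau=(P_1,\dots,P_s)$ be a HN type. For each $e\geq1$ which is the degree of some $P_i$, let $R_e$ and $H_e$ be the maxima of $r(P_i)$ and of $\|P_i\|$ over the entries of degree $e$. We define
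\[ N(\tau):=\max_e\ 7^{2^{e-1}}\big(1+(e-1)^2R_e\big)H_e.\]
\end{defn}

\begin{thm}\label{thm equal}
Let $\tau$ be a HN type and let $n\geq N(\tau)$. Then all sheaves of type $\tau$ are $n$-regular and $S^n_\tau=Q_{n,\tau}$ as schemes. In particular,
\[ \cC oh^\tau_P(X)\cong[S^n_\tau/\GL(V_n)].\]
\end{thm}
\begin{proof}
As $n\geq N(P_i)$, the HN factors of a sheaf of type $\tau$ are $n$-regular, and hence so are all terms of its HN filtration. We claim that
\begin{equation}\label{eq order}
P_1/P_1(n)<\cdots<P_s/P_s(n).
\end{equation}
The $i$th inequality is clear if $\deg P_i<\deg P_{i+1}$. If both degrees equal $e$, then $D:=r(P_{i+1})P_i-r(P_i)P_{i+1}$ is positive of degree at most $e-1$. Its coefficients in the basis $[t]_j$ are integers of absolute value at most $2R_eH_e$, so $D(n)>0$ by Lemma \ref{lem sign}. Thus $r(P_i)/P_i(n)<r(P_{i+1})/P_{i+1}(n)$, which proves (\ref{eq order}).

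Let $p:X\times T\ra T$ be the projection. Given a $T$-point of $Q_{n,\tau}$ with relative HN filtration $\cE^{(i)}$, we let $W^{(i)}:=p_*\cE^{(i)}(n)$. By regularity and base change, these form a flag of subbundles of $V_n\otimes\cO_T$ which generates the filtration, and $W^i=p_*\cE^i(n)$. By Proposition \ref{prop ss} and (\ref{eq order}), this is a $T$-point of $S^n_\tau$.

Conversely, given a $T$-point of $S^n_\tau$ with flag $W^{(i)}$, we let $\cE^{(i)}:=\cE_{W^{(i)}}$. By Proposition \ref{prop ss}, on each fibre the flat factor $\cE^i$ is semistable and $n$-regular, and $W^i\cong H^0(\cE^i(n))$. Therefore $\cE^{(i)}$ is a relative HN filtration of type $\tau$ and, by induction on $i$, we have $W^{(i)}\cong p_*\cE^{(i)}(n)$. This is a $T$-point of $Q_{n,\tau}$, and the two constructions are mutually inverse.

Finally, by regularity, $Q_{n,\tau}\ra\cC oh^\tau_P(X)$ is the $\GL(V_n)$-torsor of bases of $H^0(\cE(n))$.
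\end{proof}

Thus the Hesselink strata indexed by HN types stabilise, which implies the limit statement of \cite{hoskins} Corollary 5.29.

\section{Stratifications on the stack}

In this section, we fix $P$ and estimate $N(\tau)$ as $\tau$ varies.

\begin{defn}
Let $n(\tau)$ be the least positive integer such that, for all $n\geq n(\tau)$, every sheaf of type $\tau$ is $n$-regular and $S^n_\tau=Q_{n,\tau}$.
\end{defn}

\begin{thm}\label{thm upper}
There is a constant $C$, depending only on $P$, such that the following hold for $\rho\geq1$.
\begin{enumerate}
\item If $\tau$ is pure and $\mu(\tau)\leq\rho$, then $n(\tau)\leq N(\tau)\leq C\rho^{2^{d-1}}$.
\item If $\tau$ is the type of a $\rho$-regular sheaf, then $n(\tau)\leq N(\tau)\leq C\rho^{2^{d-1}+\max(d-2,0)}$.
\end{enumerate}
In particular, the $n$th Hesselink stratification and the HN stratification agree on the open substack of $\rho$-regular sheaves whenever $n$ exceeds the bound in (2).
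\end{thm}
\begin{proof}
By Theorem \ref{thm equal}, we only have to bound $N(\tau)$. Let $j_i:=d-\deg P_i$ and $c_{i,k}:=(\nabla^{d-k}P_i)(0)$. Thus $c_{i,k}=\chi_{k-j_i}(P_i)$ for $k\geq j_i$, and $c_{i,k}=0$ otherwise. Writing $c^+:=\max(c,0)$, we first show that
\begin{equation}\label{eq low}
\sum_{i\,:\,j_i\geq k-1}c_{i,k}^+=O(\rho^k)\qquad\text{for }1\leq k\leq d.
\end{equation}
In case (1), the sum is empty unless $k=1$, when it is at most $r(P)\rho$. In case (2), we restrict a $\rho$-regular sheaf of type $\tau$ and its HN filtration to $d-k$ general hyperplanes. This gives a filtered $\rho$-regular sheaf $\cF$ whose factors have Euler characteristics $c_{i,k}$. The indices with $j_i\geq k$, followed by those with $j_i=k-1$ and $\mu(P_i)>0$, form an initial segment. So the sum in (\ref{eq low}) equals $\chi(\cK)$ for a subsheaf $\cK\subset\cF$ of dimension at most one, and
\[ \chi(\cK)\leq h^0(\cF)\leq h^0(\cF(\rho))=(\nabla^{d-k}P)(\rho)=O(\rho^k).\]

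Let $A_k:=\sum_i|c_{i,k}|$. Since $\sum_ic_{i,k}=\chi_k(P)$, we have $A_k=2\sum_ic_{i,k}^+-\chi_k(P)$. We bound the terms with $j_i\geq k-1$ by (\ref{eq low}) and the others by Proposition \ref{prop LPS}(3), and obtain
\[ A_k=O\Big(\rho^k+\sum_{l<k}A_l^{2^{k-l}}\Big).\]
As $A_0=r(P)$, it follows by induction that
\begin{equation}\label{eq coeff}
A_k=O(\rho^{2^{k-1}})\qquad\text{for }1\leq k\leq d.
\end{equation}
Therefore $\|P_i\|=\max_k|c_{i,k}|^{2^{d-k}}=O(\rho^{2^{d-1}})$. Finally, $R_e$ affects $N(\tau)$ only for $e\geq2$. We have $R_d\leq r(P)$, and $R_e=O(\rho^{d-e})$ for $e<d$ by (\ref{eq low}). This gives both bounds.
\end{proof}

The exponent in (2) is clearly optimal for $d=1$. The next example shows that it is also optimal for $d=2$.

\begin{ex}
Let $X=\PP^d$ with $d\geq2$, and suppose that $r(P)\geq3$. Let $L$ be a line and let $Z$ be a set of $\ell=\binom{\rho-1+d}{d}$ general points, so that $\cI_Z$ is $\rho$-regular. Let $Q:=P-P(\cI_Z)-P(\cI_L)$. For large $\rho$, the integers $a_k:=(\nabla^{d-k}Q)(\rho-1)$ are positive, and
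\[ \cI_Z\oplus\cI_L\oplus\bigoplus_{k=0}^d\cO_{\PP^{d-k}}(-\rho)^{\oplus a_k}\]
is $\rho$-regular with Hilbert polynomial $P$. In its type $\tau$, the entry $P(\cI_Z)$ precedes $P(\cI_L)$. However, $P(\cI_Z,n)-P(\cI_L,n)=n+1-\ell$. So for $n=\ell-2$, condition (\ref{eq order}) fails and $S^n_\tau$ is empty. Hence $n(\tau)\geq\ell-1\asymp\rho^d$.
\end{ex}

\section{Optimality}\label{sec lower}

\subsection{Sheaves with prescribed Hilbert polynomial}

Let $G$ be the multiplicative group of elements $1+w_1x+\cdots+w_dx^d$ of $\ZZ[x]/(x^{d+1})$. It acts on integer valued polynomials of degree at most $d$ by letting $x$ act as $\nabla$. This action preserves leading terms, and $1-x$ acts as the twist by $\cO(-1)$. For $u\in\ZZ^d$, let
\[ \varphi_u:=\sum_{k=1}^dx^{k-1}(1-x)^{u_k+1}+x^d\in G.\]
The coefficient of $x^k$ in $\varphi_u$ is
\[ w_k=-u_k+\sum_{j<k}(-1)^{k-j+1}\binom{u_j+1}{k-j+1}.\]
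Hence every element of $G$ equals $\varphi_u$ for a unique $u$. Suppose that $w_k=O(b^{2^{k-1}})$ for all $k$, where $b\ra\infty$. Since $k-j+1<2^{k-j}$ for $j\leq k-2$, induction gives $u_k=O(b^{2^{k-1}})$ and
\begin{equation}\label{eq square}
u_1=-w_1,\qquad u_k=\tfrac12u_{k-1}^2-w_k+o(b^{2^{k-1}})\quad\text{for }k\geq2.
\end{equation}

In the next two lemmas, $d\geq2$ and $Y$ is an integral projective variety of dimension $d$.

\begin{lemma}\label{lem lex}
Let $\cF$ be a $\rho$-regular torsion free sheaf of rank one on $Y$ and let $u\in\ZZ^d$ satisfy $u_1\leq\cdots\leq u_{d-1}$. Then there is a $(u_{d-1}+\rho+1)$-regular subsheaf $\cA\subset\cF(-u_1)$ with
\[ P(\cA)=\varphi_uP(\cF)+r(\cF)(u_d-u_{d-1}).\]
\end{lemma}
\begin{proof}
Let $\cF^k$ be the restriction of $\cF$ to the first $k$ members of a sequence of general hyperplanes. We define subsheaves $\cA^k\subset\cF^k(-u_k)$ by descending induction, starting from $\cA^{d-1}:=\cF^{d-1}(-u_{d-1})$. Let $\cA^{k-1}$ be the preimage of $\cA^k$ in $\cF^{k-1}(-u_k)$. If $k\geq2$, we embed it in $\cF^{k-1}(-u_{k-1})$ by a general form of degree $u_k-u_{k-1}$. The exact sequences
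\[ 0\ra\cF^{k-1}(-u_k-1)\ra\cA^{k-1}\ra\cA^k\ra0\]
show that $\cA:=\cA^0$ has the stated regularity. They also show that $P(\cA)=\varphi_{u'}P(\cF)$ for $u'=(u_1,\dots,u_{d-1},u_{d-1})$, and $\varphi_{u'}=\varphi_u+(u_d-u_{d-1})x^d$.
\end{proof}

\begin{lemma}\label{lem points}
Let $\cA$ be an $n$-regular torsion free sheaf of rank one on $Y$ and let $\ell\geq j:=r(\cA)(n+\mu(\cA))$. Let $Z$ consist of $j$ general points of a general linear curve section $\Gamma\subset Y$ and $\ell-j$ general points of $Y$. Then $\cI_Z\cA$ has colength $\ell$ in $\cA$ and $\cI_Z\cA(n)$ is not globally generated.
\end{lemma}
\begin{proof}
The sheaf $\cA$ is invertible near $Z$. By Bertini's theorem, $\Gamma$ is integral. The sheaf $\cA|_\Gamma$ is torsion free and $n$-regular, so $h^0(\cA(n)|_\Gamma)=j$. Hence every section of $\cI_Z\cA(n)$ vanishes along $\Gamma$.
\end{proof}

\subsection{The optimal order of growth}

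\begin{thm}\label{thm optimal}
Suppose that some pure sheaf on $X$ with Hilbert polynomial $P$ is not stable. Then there are constants $0<c<C$ such that, for all sufficiently large $\mu$,
\[ c\,\mu^{2^{d-1}}\leq\max\{n(\tau):\tau\text{ pure},\ \mu(\tau)\leq\mu\}\leq C\mu^{2^{d-1}}.\]
\end{thm}
\begin{proof}
The upper bound is Theorem \ref{thm upper}(1). For the lower bound, it suffices to find, for every large $n$, a pure sheaf with Hilbert polynomial $P$ and maximal slope $O(n^{1/2^{d-1}})$ which is not $n$-regular.

Take a maximal chain of saturated subsheaves in a pure sheaf which is not stable, and let $\cF_1,\dots,\cF_s$ be its factors. Then $s\geq2$ and each $\cF_i$ is torsion free of rank one on an integral subvariety $Y_i$ of dimension $d$. Write $P(\cF_i)=f_i(\nabla)[t]_d$, where $f_i\in\ZZ[x]$ has constant term $r_i:=r(\cF_i)$. Fix non-zero integers $c_1>\cdots>c_s$ with sum zero. For $a\geq1$, let
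\[ P_i:=P(\cF_i)+ac_iD\qquad\text{where}\quad D:=(f_1\cdots f_s)(\nabla)[t]_{d-1}.\]
These polynomials have sum $P$ and slopes $O(a)$. Moreover, $P_i$ is obtained from $P(\cF_i)$ by the action of $1+ac_ix\prod_{j\neq i}f_j\in G$.

If $d=1$, then $P_i$ is the Hilbert polynomial of a twist of $\cF_i$. For $a=2n$ we have $P_s(n)<0$, so the direct sum of these twists is not $n$-regular.

Let $d\geq2$. The above element of $G$ has coefficients $w_k=O(a)$, and $|w_1|\asymp a$. By (\ref{eq square}), it equals $\varphi_u$ with $u_k\asymp a^{2^{k-1}}$ for $k\geq2$. For large $a$, Lemma \ref{lem lex} therefore gives $O(a^{2^{d-2}})$-regular torsion free sheaves $\cA_i$ of rank one on $Y_i$ with
\[ P(\cA_i)=P_i+\ell_i,\qquad\ell_i\asymp a^{2^{d-1}}.\]
We take $a:=\lceil Kn^{1/2^{d-1}}\rceil$, where the constant $K$ is chosen so that $\ell_1\geq2r_1n$. The regularities and slopes of the $\cA_i$ are then $O(\sqrt n)$. For large $n$, Lemma \ref{lem points} gives a subsheaf $\cI_Z\cA_1$ with Hilbert polynomial $P_1$ which is not $n$-regular. Let $\cA_i'\subset\cA_i$ be the subsheaf of sections vanishing at $\ell_i$ general points. Then $\cI_Z\cA_1\oplus\cA_2'\oplus\cdots\oplus\cA_s'$ is the required sheaf.
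\end{proof}

On a variety, the same order of growth is needed even if we disregard all sheaves which are not $n$-regular.

\begin{thm}\label{thm regular}
Let $X$ be integral of dimension $d\geq2$ and let $P$ be the Hilbert polynomial of a torsion free sheaf of rank at least two. For every large $n$, there are two $n$-regular torsion free sheaves of the same HN type $\tau$, with $\mu(\tau)=O(n^{1/2^{d-1}})$, which lie in different Hesselink strata of $\quot_n$.
\end{thm}
\begin{proof}
We keep the notation of the previous proof. Now $Y_i=X$ and $r_i=\deg X$ for all $i$. As $a\ra\infty$ with $n$, we have $P_1>\cdots>P_s$ and $P_1(n)>\cdots>P_s(n)>0$ for large $n$. Moreover, $h^0(\cA_i(n-2))=P_i(n-2)+\ell_i\geq\ell_i$, so $\ell_i$ general points impose independent conditions on these sections. Thus $\cA_i'$ is $(n-1)$-regular.

The first sheaf is $\bigoplus_i\cA_i'$, which has type $\tau=(P_1,\dots,P_s)$. The evaluation map of $\cA_i'(n)$ is a semistable quotient, because every non-zero subspace of sections generates a subsheaf of rank one. Since (\ref{eq order}) holds, this sheaf lies in $S^n_\tau$.

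For the second sheaf, let $\cB:=\cA_1\oplus\cA_2'$, and take $\Gamma$ and $Z$ as in Lemma \ref{lem points} for $\cA_1$ and $\ell_1$, general also with respect to $\cB$. Choose a general linear form on the fibre of $\cB$ at each point of $Z$, and let $\cK$ be the kernel of the resulting map $\cB\ra\cO_Z$. These forms are non-zero on $\cA_1$, so there is an exact sequence
\[ 0\ra\cI_Z\cA_1\ra\cK\ra\cA_2'\ra0.\]
As $\cB$ is $(n-1)$-regular, $H^0(\cB(n-1))$ surjects onto $H^0(\cB(n-1)|_\Gamma)$. The latter has dimension $2r_1n+O(\sqrt n)$, which exceeds $j=r_1n+O(\sqrt n)$. A general point and form impose a non-trivial condition on any non-zero space of sections of a torsion free sheaf. Hence the $j$ conditions on $\Gamma$ are independent on $H^0(\cB(n-1))$. Since $h^0(\cB(n-1))\geq\ell_1$, so are all $\ell_1$ conditions. Therefore $\cK$ is $n$-regular.

The sheaf $\cE:=\cK\oplus\cA_3'\oplus\cdots\oplus\cA_s'$ is thus $n$-regular of type $\tau$, with maximal destabilising subsheaf $\cI_Z\cA_1$. If $\cE$ lay in $S^n_\tau$, then $\cE_{W^{(1)}}$ would have Hilbert polynomial $P_1$ and so would equal $\cI_Z\cA_1$. This is impossible, as $\cI_Z\cA_1(n)$ is not globally generated.
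\end{proof}

\subsection{Individual HN types}

\begin{thm}\label{thm individual}
Fix $X$ and $P$. We have $n(\tau)\asymp\mu(\tau)^{2^{d-1}}$ as $\mu(\tau)\ra\infty$, uniformly over
\begin{enumerate}
\item all pure HN types, if $d\leq3$;
\item all pure HN types with factors of rank one, if $X=\PP^d$.
\end{enumerate}
\end{thm}
\begin{proof}
Only the lower bound remains to be proved. Let $b:=\mu(\tau)$ and $r_i:=r(P_i)$. If $d=1$, then $\mu(P_s)\leq-b/r(P)+O(1)$, and $n$-regularity forces $P_s(n)\geq0$, which gives the bound. We now assume $d\geq2$.

We first choose finitely many reference sheaves. For $Q$ of degree $d$, let $\Delta(Q):=r(Q)[\mu(Q)]_2-\chi_2(Q)$. This number lies in $\frac1{2r(Q)}\ZZ$, is invariant under twisting and satisfies
\[ \Delta(\varphi_uQ)=\Delta(Q)+r(Q)(u_2-u_1).\]
By Proposition \ref{prop LPS}(3), applied to a twist with slope in $[0,1)$, it is bounded below on semistable sheaves of a given multiplicity. The group $G$ has $r^d$ orbits on integer valued polynomials of degree $d$ and multiplicity $r$. For each orbit with $r\leq r(P)$ which contains the Hilbert polynomial of a semistable sheaf, we fix such a sheaf with minimal $\Delta$. In case (2), we only need $r=1$ and we take $\cO_{\PP^d}$.

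Write $P_i=\varphi_{u^i}P(\cF_i)$, where $\cF_i$ is a reference sheaf. Then $u^i_1\leq\cdots\leq u^i_{d-1}$. In case (1), this follows from the minimality of $\Delta$. In case (2), twisting adds the same integer to all $u^i_k$, so it follows from \cite{hartshorne} Corollary 5.7: a subscheme of $\PP^d$ of codimension at least two has Hilbert polynomial $\sum_{k=2}^d([t]_{d-k+1}-[t-u_k]_{d-k+1})$ with $0\leq u_2\leq\cdots\leq u_d$.

By (\ref{eq coeff}), the coefficients $w^i_k$ of $\varphi_{u^i}$ are $O(b^{2^{k-1}})$, and $r_iw^i_k=\chi_k(P_i)+o(b^{2^{k-1}})$. Since $\sum_iP_i=P$, equation (\ref{eq square}) gives
\[ \sum_ir_iu^i_k=\frac12\sum_ir_i(u^i_{k-1})^2+o(b^{2^{k-1}})\qquad\text{for }k\geq2.\]
Starting from $u^1_1=-b+O(1)$, we deduce that $\max_iu^i_k\asymp b^{2^{k-1}}$ for $k\geq2$. Choose $i$ with $u^i_d$ maximal, and write $u:=u^i$ and $\cF:=\cF_i$. Then $\ell:=u_d-u_{d-1}\asymp b^{2^{d-1}}$. It suffices to construct a semistable sheaf $\cE$ with Hilbert polynomial $P_i$ and regularity at least $\ell-O(b)$, as we can then take its direct sum with semistable sheaves for the other entries of $\tau$.

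Apply Lemma \ref{lem lex} to $\cO_{\PP^d}$ and $u$, and impose vanishing at $\ell$ general points of a general line $L$. This gives a sheaf $\cJ=\cI_\Sigma(-u_1)$, where $\Sigma\subset\PP^d$ has codimension at least two. Its class in $K(\PP^d)=\ZZ[x]/(x^{d+1})$ is $\varphi_u$. Fix a finite linear projection $\pi$ from the support of $\cF$ to $\PP^d$, and a filtration of $\cF$ with pure slope stable factors $\cG_j$ of slope $\mu(\cF)$. Let $U$ be the open set on which all $\pi_*\cG_j$ are locally free; its complement has codimension at least two. After a general translation of $\Sigma$ and $L$, we have $\Sigma\subset U$: in case (1) because $2(d-2)<d$, and in case (2) because $U=\PP^d$.

Let $\cE:=\cI_\Sigma\cdot\cF(-u_1)$. Then $\pi_*\cE=\cJ\otimes\pi_*\cF$ and $P(\cE)=\varphi_uP(\cF)=P_i$. The summands of $\pi_*\cF|_L$ have bounded degree, so every section of $\pi_*\cE(n)$ vanishes on $L$ unless $n\geq\ell+u_1-O(1)$. This gives the required bound on the regularity.

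It remains to check that $\cE$ is semistable. Every saturated subsheaf of $\cE$ has the form $\cE':=\cE\cap\cF'(-u_1)$ with $\cF'\subset\cF$ saturated, and we need only consider the case $\mu(\cF')=\mu(\cF)$. The subsheaf of $\cG_j$ induced by $\cF'$ is then either zero or equal to $\cG_j$ outside codimension two. Let $J$ be the set of indices of the second kind. If we split the filtration of $\pi_*\cF$ locally on $U$, the projection $\pi_*\cF'\ra\bigoplus_{j\in J}\pi_*\cG_j$ is an isomorphism outside codimension two. Both sheaves are reflexive on $U$, so it is an isomorphism, and $\pi_*\cF'$ is a subbundle of $\pi_*\cF$ near $\Sigma$. Hence $\pi_*\cE'=\cJ\otimes\pi_*\cF'$ and $P(\cE')=\varphi_uP(\cF')$. As $\varphi_u$ preserves the ordering of polynomials, the semistability of $\cF$ implies that of $\cE$.
\end{proof}

\end{document}
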